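\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\setlist{nosep}
\setlist[enumerate,1]{label=(\alph*)}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\def\PP{{\mathcal P}}
\def\GG{{\mathcal G}}
\def\E{{\mathbb E}}
\def\sm{\smallsetminus}

\title{Equitable coloring of degenerate graphs\\ with sublinear maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper coloring is \emph{equitable} if the sizes of its classes differ by at most one. In 1983, Bollob\'as and Guy proved that three colors suffice to equitably color a tree whose maximum degree is at most a third of its order. In 2005, Kostochka, Nakprasit and Pemmaraju extended this to $d$-degenerate graphs: if the maximum degree is a small enough fraction of the order, then any number $k\ge16d$ of colors suffices.

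We determine the best constant that can replace $16$ as $d\to\infty$. It is $\kappa=1+1/\tau=1.4659\ldots$, where $\tau$ is the positive root of $e^{\tau-1}=1+\tau$. For large graphs of bounded maximum degree, the best constant is $1$.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $|G|$ for the order of a graph $G$ and $\Delta(G)$ for its maximum degree. The number of edges between disjoint vertex sets $X$ and $Y$ is $\|X,Y\|$. A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors.

A proper $k$-coloring of an $n$-vertex graph is \emph{equitable} if every class has $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$ vertices. By the Hajnal--Szemer\'edi Theorem~\cite{HS}, such a coloring exists when $k>\Delta(G)$. Sparse graphs often need far fewer colors; see the survey~\cite{Survey}. Sparseness alone is not enough, since a star needs about $n/2$ colors. For forests, however, it suffices to exclude vertices of very large degree.

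\begin{thm}[\cite{BG} for trees and $k=3$, \cite{CL,Ch} in general]\label{thm:forest}
Every $n$-vertex forest $G$ with $\Delta(G)\le n/3$ is equitably $k$-colorable for each $k\ge3$.
\end{thm}

Kostochka, Nakprasit and Pemmaraju proved a counterpart for every degeneracy.

\begin{thm}[\cite{KNP}]\label{thm:KNP}
Let $d\ge1$. Every $d$-degenerate $n$-vertex graph $G$ with $\Delta(G)\le n/15$ is equitably $k$-colorable for each $k\ge16d$.
\end{thm}

Let $f(d)$ be the least integer such that, for some $c>0$, every $d$-degenerate graph $G$ with $\Delta(G)\le c|G|$ is equitably $k$-colorable for all $k\ge f(d)$. Then $f(1)=3$ and $d+1\le f(d)\le16d$. This leaves the following problem.

\begin{problem}\label{prob}
Find the asymptotic value of $f(d)$.
\end{problem}

We know of no earlier improvement of the factor $16$. Cranston and Mahmoud~\cite{CM} characterized the equitably $k$-colorable outerplanar graphs for $k\ge6$ and planar graphs for $k\ge40$. The bounds of Kostochka and Nakprasit~\cite{KN} and of Marashdeh~\cite{Ma} apply to wider classes, but they grow with $\Delta(G)$.

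In this paper we solve Problem~\ref{prob}. Let $\tau=2.1461\ldots$ be the positive root of $e^{\tau-1}=1+\tau$, and put $\kappa:=1+1/\tau=1.4659\ldots$.

\begin{thm}\label{thm:main}
$\kappa d<f(d)\le(\kappa+o(1))d$ as $d\to\infty$.
\end{thm}

Thus an equitable coloring can require about $47\%$ more colors than the $d+1$ used by the greedy algorithm, and asymptotically it never requires more. The two bounds come from the next two theorems.

\begin{thm}\label{thm:lower}
If $d<k\le\kappa d$ and $c>0$, then some $d$-degenerate graph $G$ with $\Delta(G)\le c|G|$ has no equitable $k$-coloring.
\end{thm}

\begin{thm}\label{thm:upper}
For every $\rho<1/\kappa$ and every sufficiently large $k$, there is $c>0$ such that each $\lfloor\rho k\rfloor$-degenerate graph $G$ with $\Delta(G)+1\le c|G|$ is equitably $k$-colorable.
\end{thm}

To deduce the upper bound in Theorem~\ref{thm:main}, apply Theorem~\ref{thm:upper} with $\rho=1/(\kappa+\varepsilon)$ to the finitely many $k$ with $(\kappa+\varepsilon)d\le k<16d$, and apply Theorem~\ref{thm:KNP} to all larger $k$.

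The same proof shows that the factor $\kappa$ is caused by vertices of large degree.

\begin{thm}\label{thm:bounded}
Let $\varepsilon>0$ and let $d$ be sufficiently large in terms of $\varepsilon$. For every $D_0$, each sufficiently large $d$-degenerate graph $G$ with $\Delta(G)\le D_0$ is equitably $k$-colorable for all $k\ge(1+\varepsilon)d$.
\end{thm}

The last step of our proof uses the argument of Kierstead, Kostochka and Xiang~\cite{KKX} for equitable list coloring of planar graphs, which builds on~\cite{HS,KK}. They record the possible recolorings in a digraph on the colors and shift vertices along its paths. When this fails, the digraph has a sink. The vertices in the classes of the sink are blocked from the other colors, and blocking them takes more edges than a sparse graph has.

In our setting the average degree can exceed the number of colors, so a given coloring may have few movable vertices. We therefore build a nearly equitable coloring in which many vertices have a second allowed color, and then apply their sink argument to these short lists. A similar principle, that an obstruction shows up in a weighted count of blocked vertices, appears in dual form in Lemma~\ref{lem:dual}.

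Three other ingredients are borrowed. The random rule in Lemma~\ref{lem:greedy} is standard in online selection~\cite{Al,EFGT}. Deleting the edges of one length scale in Lemma~\ref{lem:bounded} follows Valiant's depth reduction~\cite{Va}. Lemma~\ref{lem:nibble} is a form of the semi-random method~\cite{Ro}.

\bigskip
\noindent\textbf{Notation.}
An \emph{ordered graph} has a linear order on its vertices, which its subgraphs inherit. The \emph{parents} of $v$ are its earlier neighbors. They form the set $N^-(v)$, of size $d^-(v)$. The graph is \emph{$d$-ordered} if $d^-(v)\le d$ for all $v$; here $d$ need not be an integer. For real functions $g,u$ on the vertices, put $g(X):=\sum_{v\in X}g(v)$ and $\langle g,u\rangle:=\sum_vg(v)u(v)$. We write $a=b\pm c$ for $|a-b|\le c$. A set of nodes in a digraph is a \emph{sink} if no arc leaves it.

\section{Proof of Theorem~\ref{thm:lower}}

Put $j:=k-d$ and $\ell:=d+1-j$. As $k\le\kappa d$, we have $d/j\ge\tau$, and so $e^{d/j-1}\ge1+d/j=k/j$.

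Start with a clique $K$ of size $d$. Add an independent set $M$ of $t\ge\max\{\ell,2d/c\}$ vertices, each adjacent to all of $K$. For every $\ell$-subset $S$ of $M$, add $N$ new cliques of size $j$, each completely joined to $S$. Call the resulting graph $G$, and let $n:=|G|$. The order of construction shows that $G$ is $d$-degenerate. Every degree is at most $d+\max\{t,\ell n/t\}$, which is at most $cn$ when $N$ is large.

Consider a proper $k$-coloring of $G$. Only $j$ colors are available on $M$, so one of them, say $\alpha$, is used on at least $t/j$ vertices of $M$. The proportion of $\ell$-subsets of $M$ that avoid $\alpha$ is at most
\[
(1-1/j)^{\ell}\le e^{-\ell/j}<e^{1-d/j}\le j/k .
\]
There are at most $n/j$ new cliques. Each has at most one vertex of color $\alpha$, and has none unless its set $S$ avoids $\alpha$. Hence $\alpha$ is used at most $t+e^{-\ell/j}n/j$ times. For large $N$, this is less than $\lfloor n/k\rfloor$. \qed

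\section{Set-up for the proof of Theorem~\ref{thm:upper}}

The goal of this section is Lemma~\ref{lem:main}. It gives a random independent set whose size is almost constant and which contains each vertex with almost the same probability. The second property alone is easy to obtain.

\begin{lem}\label{lem:greedy}
Let $G$ be an ordered graph and $x>0$. Let $U$ be a random subset of $V(G)$ with $\Pr(v\in U)\ge(d^-(v)+1)x$ for all $v$. Then there is a random independent set $I\subseteq U$ with $\Pr(v\in I)=x$ for all $v$.

If $U=V(G)$, $G$ is $d$-ordered and $(d+1)x\le1$, then $I$ can be taken inside a random set $A$ that contains the vertices independently, each with probability at most $x/(1-dx)$.
\end{lem}

\begin{proof}
Process the vertices in order. Call $v$ \emph{free} if $v\in U$ and no parent of $v$ is in $I$. By induction, $v$ is free with probability $q_v\ge\Pr(v\in U)-d^-(v)x\ge x$. Toss an independent coin that shows heads with probability $x/q_v$, and put $v$ in $I$ if $v$ is free and the coin shows heads. For the second statement, let $A$ consist of the vertices whose coins show heads.
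\end{proof}

In the next three lemmas, $G$ is an ordered graph with at most $n$ vertices, $x>0$, and $u:V(G)\to[0,1]$ satisfies
\begin{equation}\label{eq:u}
u(v)\ge(d^-(v)+1)x\quad\text{for all }v\in V(G).
\end{equation}
One should think of $U$ below as the set of vertices that are not blocked from some color, and of $u$ as its expected density.

\begin{lem}\label{lem:dual}
For every $w:V(G)\to[0,1]$ there is $g:V(G)\to[0,1]$ such that each $U\subseteq V(G)$ contains an independent set $I$ with
\[
w(I)\ge x\,w(V(G))-\bigl(\langle g,u\rangle-g(U)\bigr).
\]
\end{lem}

\begin{proof}
Let $M(U)$ be the maximum of $w(I)$ over independent sets $I\subseteq U$. The quantity $M(U)+\langle g,u\rangle-g(U)$ is affine in $g$. By the Minimax Theorem, it suffices to show that for every random set $U$, some $g$ makes its expectation at least $x\,w(V(G))$. The best $g$ gives
\begin{equation}\label{eq:game}
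\E M(U)+\sum_v\max\{0,\;u(v)-\Pr(v\in U)\}.
\end{equation}
Enlarge $U$ to a random set $U'$ with $\Pr(v\in U')=\max\{u(v),\Pr(v\in U)\}$ for all $v$. As $w\le1$, the value \eqref{eq:game} is at least $\E M(U')$. By \eqref{eq:u} and Lemma~\ref{lem:greedy}, $\E M(U')\ge x\,w(V(G))$.
\end{proof}

Let $\PP$ be a partition of $V(G)$. Call $(G,u,\PP)$ \emph{$(Q,\xi,\zeta)$-testable} if there is a family $\GG$ of at most $Q$ functions $V(G)\to[0,1]$ such that every set $U$ with
\begin{equation}\label{eq:test}
g(U)\ge\langle g,u\rangle-\xi n\quad\text{for all }g\in\GG
\end{equation}
contains an independent set $I$ with
\begin{equation}\label{eq:bal}
x|P|-\zeta n\le|I\cap P|\le x|P|\quad\text{for all }P\in\PP.
\end{equation}

\begin{lem}\label{lem:small}
For all $q$ and $\zeta\in(0,1)$ there are $Q$ and $\eta>0$ with the following property. If $|\PP|\le q$ and each component of $G$ has at most $\eta n$ vertices, then $(G,u,\PP)$ is $(Q,\zeta,3\zeta)$-testable.
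\end{lem}

\begin{proof}
Put $\eta:=\zeta^2/(2q)$. We may assume that $G$ has a vertex, so $1\le\eta n\le\zeta n$. Consider the functions $w:V(G)\to[0,1]$ that are constant on each part and whose values are multiples of $\zeta$. There are at most $Q:=(1+1/\zeta)^q$ of them. Let $\GG$ consist of the corresponding functions $g$ from Lemma~\ref{lem:dual}, and let $U$ satisfy \eqref{eq:test} with $\xi=\zeta$.

Let $(\lambda_P)_{P\in\PP}$ be a probability vector. Rounding each $\lambda_P$ down to a multiple of $\zeta$, we find an independent set $I\subseteq U$ with
\[
\sum_P\lambda_P\bigl(|I\cap P|-x|P|\bigr)\ge-2\zeta n.
\]
By the Minimax Theorem, there is a random independent set $I\subseteq U$ with $\E|I\cap P|\ge x|P|-2\zeta n$ for every $P$.

Now use a separate independent sample of $I$ on each component of $G$. The resulting set is still independent, the expectations are unchanged, and each $|I\cap P|$ has variance at most $\eta n^2$. By Chebyshev's inequality, some outcome has $|I\cap P|\ge x|P|-3\zeta n$ for all $P$. Where $|I\cap P|>x|P|$, delete vertices until $\lfloor x|P|\rfloor$ remain.
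\end{proof}

\begin{lem}\label{lem:bounded}
For all $D$, $q$ and $\zeta\in(0,1)$ there are $Q$, $\xi>0$ and $n_0$ with the following property. If $n\ge n_0$, $|\PP|\le q$ and $\Delta(G)\le D$, then $(G,u,\PP)$ is $(Q,\xi,\zeta)$-testable.
\end{lem}

\begin{proof}
Call $G$ \emph{$(L,\eta)$-layered} if its order splits into $L$ intervals, each inducing a graph whose components have at most $\eta n$ vertices. We first show by induction on $L$ that the conclusion holds for $(L,\eta)$-layered graphs, with $Q,\xi,\eta$ depending only on $L,D,q,\zeta$. The case $L=1$ is Lemma~\ref{lem:small}.

Let $W$ be the last interval, $V':=V(G)\sm W$ and $\zeta_1:=\zeta/6$. For $v\in W$, put
\[
u'(v):=u(v)-x|N^-(v)\cap V'|.
\]
Then $u'$ satisfies \eqref{eq:u} in $G[W]$. Apply Lemma~\ref{lem:small} to $G[W]$, $u'$ and the restriction of $\PP$, with $\zeta_1$ in place of $\zeta$, and let $\GG_1$ be the resulting family.

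For $g\in\GG_1$ and $y\in V'$, put $g^*(y):=g(N(y)\cap W)\in[0,D]$. Refine the restriction of $\PP$ to $V'$ to a partition $\PP'$ such that every $g^*$ varies by at most $\zeta_1/2$ on each part. This needs at most $q'$ parts, where $q'$ depends only on $D,q,\zeta$. By induction, if $\eta$ is small enough, then $(G[V'],u,\PP')$ is $(Q_2,\xi_2,\zeta/(2q'))$-testable by some family $\GG_2$. Extend all functions by zero, and put $\GG:=\GG_1\cup\GG_2$ and $\xi:=\min\{\xi_2,\zeta_1/2\}$.

Suppose $U$ satisfies \eqref{eq:test}. Let $I'\subseteq U\cap V'$ be the independent set guaranteed by $\GG_2$. It contains at most an $x$-fraction of each part of $\PP'$, so $g^*(I')\le x\,g^*(V')+\zeta_1n/2$ for $g\in\GG_1$. Let $U':=(U\cap W)\sm N(I')$ be the set of vertices of $U\cap W$ that $I'$ does not block. For $g\in\GG_1$,
\[
g(U')\ge g(U)-g^*(I')\ge\langle g,u\rangle-x\,g^*(V')-\zeta_1n=\langle g,u'\rangle-\zeta_1n.
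\]
So $\GG_1$ guarantees an independent set $I''\subseteq U'$ with error at most $3\zeta_1n=\zeta n/2$ in each part. Then $I'\cup I''$ is independent and satisfies \eqref{eq:bal}. This completes the induction.

Now let $G$ be arbitrary. Put $L_1:=1$. Given $L_i$, let $\eta_i$ be the value of $\eta$ found above for $L_i,D,q,\zeta/2$, and let $L_{i+1}$ be a multiple of $L_i$ with $2/L_{i+1}\le\eta_i$. At level $i$, put the $j$th vertex of $G$ into the interval numbered $\lceil jL_i/n\rceil$. These partitions are nested, and if $n\ge L_i$ then each interval of level $i$ has at most $2n/L_i$ vertices.

Say that an edge has \emph{type $i$} if its ends share an interval at level $i$ but not at level $i+1$. There are at most $Dn/2$ edges, and each has at most one type. So for some $i\le\lceil D/\zeta\rceil$, at most $\zeta n/2$ edges have type $i$. Deleting them preserves \eqref{eq:u} and, for large $n$, leaves an $(L_i,\eta_i)$-layered graph. Apply the first part of the proof to this graph with $\zeta/2$. From the set it provides, remove one end of each deleted edge that the set contains. The constants may be taken to be the worst ones over the possible values of $i$.
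\end{proof}

The constant $\kappa$ enters when we allow large degrees. For an integer $d\ge0$ and $x>0$, call $(d,x)$ \emph{admissible} if $(d+1)x\le1$ and
\begin{equation}\label{eq:adm}
\Bigl(1-\frac{x}{1-dx}\Bigr)^{j}\ge(d-j+1)x\quad\text{for }j=0,1,\dots,d.
\end{equation}

\begin{lem}\label{lem:adm}
Let $0<\rho<1/\kappa$. If $x>0$ is sufficiently small in terms of $\rho$, and $dx\le\rho$, then $(d,x)$ is admissible.
\end{lem}

\begin{proof}
Put $y:=jx\le\rho$. The left side of \eqref{eq:adm} is at least $e^{-y/(1-\rho)}-O(x)$, uniformly in $j$. The right side is at most $\rho-y+x$. So it suffices to show that the minimum of $y+e^{-y/(1-\rho)}$ over $y\ge0$ exceeds $\rho$.

This minimum is $(1-\rho)(1-\ln(1-\rho))$. With $t:=\rho/(1-\rho)$, it equals $(1+\ln(1+t))/(1+t)$, while $\rho=t/(1+t)$. As $0<t<\tau$, we have $1+t>e^{t-1}$, which is the required inequality.
\end{proof}

\begin{lem}\label{lem:main}
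For all $d$, $q$ and $\zeta\in(0,1)$ there is $c>0$ with the following property. Let $(d,x)$ be admissible. Let $G$ be a $d$-ordered graph with $|G|\le n$ and $\Delta(G)+1\le cn$, and let $\PP$ be a partition of $V(G)$ into at most $q$ parts. Then $G$ has a random independent set $I$ such that
\begin{enumerate}
\item always $|I\cap P|=x|P|\pm\zeta n$ for all $P\in\PP$; and
\item $\Pr(v\in I)\ge x-\zeta$ for all $v\in V(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $w$ be a probability distribution on $V(G)$. By the Minimax Theorem, it suffices to find an independent set $I$ that satisfies (a) and has $w(I)\ge x-\zeta$.

Put $\zeta_1:=\zeta/4$ and $s:=\lceil1/\zeta_1\rceil$, and choose $D$ with $(d+1)^s(2d+1)/D\le\zeta_1$. Let $R_0$ be the set of vertices $v$ that have degree greater than $D$ or have $w(v)>D/n$. Obtain $R_{i+1}$ from $R_i$ by adding all parents of vertices of $R_i$. As $G$ has at most $dn$ edges, $|R_0|\le(2d+1)n/D$, and so $|R_s|\le\zeta_1n$. Fix $i<s$ with $w(R_{i+1}\sm R_i)\le\zeta_1$, and put
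\[
R:=R_i,\qquad B:=V(G)\sm R_{i+1}.
\]

Apply the second part of Lemma~\ref{lem:greedy} to $G[R]$ to get random sets $I_R\subseteq A\subseteq R$. Put $U:=B\sm N(A)$. If $v\in B$ has $j$ neighbors in $R$, then all of them are parents of $v$, so $v$ has at most $d-j$ parents in $B$. Put $u(v):=(1-x/(1-dx))^j$. Then $\Pr(v\in U)\ge u(v)$, and by \eqref{eq:adm}, $u$ satisfies \eqref{eq:u} in $G[B]$.

On $B$ we have $nw\le D$. Refine the restriction of $\PP$ to $B$ to a partition $\PP'$ with at most $q':=q\lceil1+D/\zeta_1\rceil$ parts, on each of which $nw$ varies by at most $\zeta_1$. Since $\Delta(G[B])\le D$ and $n\ge1/c$, Lemma~\ref{lem:bounded} shows that for small $c$ the triple $(G[B],u,\PP')$ is $(Q,\xi,\zeta_1/(q'D))$-testable. Here $Q$ and $\xi$ depend only on $d,q,\zeta$, and the family $\GG$ does not depend on $A$.

Let $g\in\GG$. Then $\E g(U)\ge\langle g,u\rangle$. Adding a vertex $y$ to $A$ or removing it changes $g(U)$ by at most $|N(y)|$. By the Efron--Stein inequality, $g(U)$ has variance at most $\sum_y|N(y)|^2\le2dcn^2$. So for small $c$, Chebyshev's inequality shows that \eqref{eq:test} holds with probability at least $1-\zeta_1$. As $\E w(I_R)=x\,w(R)$ and $w(I_R)\le1$, some outcome satisfies both \eqref{eq:test} and $w(I_R)\ge x\,w(R)-\zeta_1$.

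Fix this outcome, and let $I_B\subseteq U$ be the independent set guaranteed by $\GG$. For each $P'\in\PP'$,
\[
w(I_B\cap P')\ge x\,w(P')-\zeta_1|P'|/n-\zeta_1/q'.
\]
Hence $w(I_B)\ge x\,w(B)-2\zeta_1$. The set $I:=I_R\cup I_B$ is independent, and $w(I)\ge x(1-\zeta_1)-3\zeta_1\ge x-\zeta$. Finally, $|V(G)\sm B|\le\zeta_1n$, so $|I\cap P|=x|P|\pm2\zeta_1n$ for all $P\in\PP$.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}

We first color most of the graph with classes of almost equal size. The uncolored part must have small degeneracy everywhere, and not just on average.

\begin{lem}\label{lem:nibble}
Let $1/2\le\rho<1/\kappa$ and $0<\sigma<1$, and let $K$ be a positive integer. For every sufficiently large integer $h$ there is $c>0$ with the following property. Let $G$ be a $\rho h$-ordered $n$-vertex graph with $\Delta(G)+1\le cn$, and let $z$ be an integer with $\sigma h\le z<h$. Then $V(G)$ can be partitioned into independent sets $C_1,\dots,C_{h-z}$ and a set $Z$ so that
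\begin{enumerate}
\item $|C_\alpha|=n/h\pm n/h^2$ for every $\alpha$;
\item $G[Z]$ is $z$-ordered; and
\item in each $C_\alpha$, at most $3n/(Kh)$ vertices have more than $3Kz$ neighbors in $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $\rho<\rho_1<\rho_2<1/\kappa$, and put $\nu:=\sigma(\rho_1-\rho)/3$, $s:=\lfloor\nu h\rfloor$ and $p:=h^{-2/3}$. Call a quantity \emph{negligible} if it is $o(h^{-j})$ for every fixed $j$, uniformly in $G$, $z$ and the vertices or sets concerned. We take $c\le e^{-h}$, so $n\ge e^h$. Call a vertex \emph{high} if its degree exceeds $Kh$, and \emph{low} otherwise. At most $2n/K$ vertices are high. Let $\PP$ be the partition into high and low vertices.

\medskip\noindent\emph{The procedure.}
We choose the classes one at a time. At \emph{time} $t$, where $0\le t\le h-z$, the classes $C_1,\dots,C_t$ have been chosen. Let $V_t$ be the set of uncolored vertices, and put $h_t:=h-t$. At the end, $Z:=V_{h-z}$.

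The times divisible by $s$ are \emph{checkpoints}; their number is bounded independently of $h$. A set $N$ is \emph{behind} at a checkpoint $t$ if $|N\cap V_t|>\rho h_t+2s$. A vertex $v$ becomes \emph{late} at the first checkpoint $t$ at which $v\in V_t$ and $N^-(v)$ is behind, and it stays late afterwards.

At time $t<h-z$, let $G_t$ be the subgraph induced by the vertices of $V_t$ that are not late. Let $A_t$ contain each vertex of $G_t$ independently with probability $p$. Let $A'_t$ consist of the vertices of $A_t$ with at most $\rho_2ph_t$ parents in $A_t$. Put $x:=1/(ph_t)$. By Lemma~\ref{lem:adm}, the pair $(\lfloor\rho_2ph_t\rfloor,x)$ is admissible when $h$ is large. Draw an independent set $J_t$ from the distribution given by Lemma~\ref{lem:main} for $G[A'_t]$, the restriction of $\PP$, and $\zeta=e^{-h}$.

To form $C_{t+1}$, go through $V_t$ in order. Add $v$ if it is late or belongs to $J_t$, provided that no parent of $v$ has been added.

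\medskip\noindent\emph{Proof of} (b).
We claim that at every time $t$, each $v\in V_t$ satisfies
\begin{equation}\label{eq:sure}
|N^-(v)\cap V_t|\le\rho h_t+3s\le\rho_1h_t.
\end{equation}
The second inequality holds since $h_t\ge z\ge\sigma h$. No vertex is late at time $0$. If $v$ is not late, or has just become late, then $N^-(v)$ was not behind at a checkpoint at most $s$ steps earlier, and \eqref{eq:sure} follows. After that, a late vertex that remains uncolored loses an uncolored parent in every step, while the bound drops by only $\rho$. This proves \eqref{eq:sure}, and $t=h-z$ gives (b).

\medskip\noindent\emph{Sets rarely fall behind.}
Condition on the history up to time $t$, and let $v\in V(G_t)$. By \eqref{eq:sure} and Chernoff's bound, $\Pr(v\in A_t\sm A'_t)$ is negligible. So by Lemma~\ref{lem:main}(b), $\Pr(v\in J_t)$ is at least $1/h_t$ minus a negligible amount.

We show that a fixed set $N$ with $|N|\le\rho h$ is behind at a given checkpoint with negligible probability. Argue by induction over the checkpoints. At time $0$ the probability is $0$. Suppose the claim holds up to the checkpoint $t'$. Apply it to $N$ and to at most $h^2$ sets of the form $N^-(v)$. Outside an event of negligible probability, at time $t'$ the set $N$ is not behind, and no vertex of $N$ and no parent of such a vertex is late. Condition on a history of this kind. Then $N\cap V_t\subseteq V(G_t)$ and $N\cap C_{t+1}=N\cap J_t$ for $t'\le t<t'+s$.

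For these $t$, define
\[
X_t:=\begin{cases}\min\{|N\cap J_t|,\,2h^{1/3}\},&\text{if }|N\cap V_t|>\rho h_{t'+s}+2s,\\ 1,&\text{otherwise.}\end{cases}
\]
In the first case $|N\cap V_t|\ge\rho h_t+s$. Also $J_t\subseteq A_t$, and $|N\cap A_t|>2h^{1/3}$ has negligible conditional probability. So in both cases the conditional expectation of $X_t$ is at least $\rho+\nu/2$. If $N$ is behind at time $t'+s$, then the first case holds throughout and $\sum X_t<\rho s$. By Azuma's inequality, this has probability $\exp(-\Omega(h^{1/3}))$. The claim follows.

\medskip\noindent\emph{Proof of} (a) \emph{and} (c).
A set that is not behind at the last checkpoint has at most $\rho z+3s\le z$ vertices in $Z$. The neighborhood of a low vertex is a union of at most $3K$ sets of size at most $\rho h$. So a given low vertex has more than $3Kz$ neighbors in $Z$ with negligible probability.

Let $F$ be the set of vertices that ever become late or have a parent that does. Then $\E|F|/n$ is negligible. Outside $F$, the set $C_{t+1}$ agrees with $J_t$, and $V_t$ agrees with $V(G_t)$. By Lemma~\ref{lem:main}(a), for $P\in\PP$,
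\[
\Bigl||C_{t+1}\cap P|-\frac{|V_t\cap P|}{h_t}\Bigr|\le2|F|+e^{-h}n+x\,\bigl||A'_t\cap P|-p|V(G_t)\cap P|\bigr|.
\]
The last term has expectation at most $\E|A_t\sm A'_t|+\sqrt n$. So the expectation of the right side, divided by $n$, is negligible. By Markov's inequality, there is an outcome in which the left side is at most $n/h^4$ for all $t$ and $P$, and at most $n/h^2$ low vertices have more than $3Kz$ neighbors in $Z$.

In this outcome, $|V_t\cap P|/h_t$ changes by at most $n/h^4$ in each step. Hence $|C_\alpha\cap P|=|P|/h\pm n/h^3$ for all $\alpha$ and $P$. This gives (a). It also gives (c), since $2n/(Kh)+n/h^3+n/h^2\le3n/(Kh)$.
\end{proof}

\subsection*{Finishing the proof of Theorem~\ref{thm:upper}}

We may assume $\rho\ge1/2$. Choose $\gamma\in(0,1/10)$ with $(1+\gamma)\rho<1/\kappa$, and put
\[
\delta:=\gamma/20,\qquad K:=\lceil40/\gamma\rceil,\qquad\theta:=\gamma/100,\qquad\sigma:=\theta\delta/(20K).
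\]
Let $k$ be large in terms of these constants, and let $c$ be small in terms of $k$. Let $G$ be a $\rho k$-ordered $n$-vertex graph with $\Delta(G)+1\le cn$. In particular, $m:=n/k$ is large in terms of $k$. Put
\[
r:=\lfloor\delta k\rfloor,\qquad k':=k-r,\qquad z:=\lceil\sigma k\rceil,\qquad h:=k'+z.
\]
We use a set $\Gamma_1$ of $k'$ \emph{main} colors and a set $\Gamma_2$ of $r$ \emph{reserve} colors.

As $(1-\delta)k\le h\le k$, the graph $G$ is $(1+\gamma)\rho h$-ordered. Lemma~\ref{lem:nibble} yields independent sets $C_\alpha$, for $\alpha\in\Gamma_1$, and a set $Z$. By part (a), $|Z|\le(z+1)n/h\le2\sigma n$. Let $C'_\alpha$ consist of the vertices of $C_\alpha$ with at most $3Kz$ neighbors in $Z$, and put $C':=\bigcup_\alpha C'_\alpha$. By parts (a) and (c), $|C'_\alpha|\ge(1-4/K)n/h$.

\medskip\noindent\emph{Coloring $Z$.}
Give each $v\in Z$ the weight $|N(v)\cap C'|+k$. The total weight is at most $3Kzn+2\sigma kn\le6K\sigma kn$. Color $Z$ in order with reserve colors. Each vertex has at least $r-z\ge\delta k/2$ colors not used on its parents; choose the one whose class currently has least weight. Then every resulting class $Z_\beta$ has weight at most $12K\sigma n/\delta+cn+k\le\theta n$. Together with the definition of $C'_\alpha$, this gives
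\begin{equation}\label{eq:edges}
|Z_\beta|\le\theta m,\qquad\|C',Z_\beta\|\le\theta n,\qquad\|C'_\alpha,Z\|\le3Kz|C_\alpha|\le\theta rn/k'
\end{equation}
for all $\alpha\in\Gamma_1$ and $\beta\in\Gamma_2$.

\medskip\noindent\emph{Creating movable vertices.}
We choose disjoint independent sets $S_\beta\subseteq C'\sm N(Z_\beta)$, for $\beta\in\Gamma_2$, one after another. Let $W_\beta$ be the set of vertices of $C'\sm N(Z_\beta)$ that lie in none of the earlier sets. Put $x:=(1+\gamma)/k$. By Lemma~\ref{lem:adm}, $(\lfloor\rho k\rfloor,x)$ is admissible. So Lemma~\ref{lem:main}(a) gives an independent set $S_\beta\subseteq W_\beta$ with
\[
|S_\beta\cap C_\alpha|=x|W_\beta\cap C_\alpha|\pm n/k^3\quad\text{for all }\alpha\in\Gamma_1.
\]
Each such set takes at most $2n/(hk)$ vertices from $C_\alpha$, so all of them together take at most $2\delta n/h$. Hence $|W_\beta\cap C_\alpha|\ge(1-\gamma/5)n/h-\|C'_\alpha,Z_\beta\|$. As $k'/h\ge1-2\sigma$, we obtain
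\begin{equation}\label{eq:cap}
|S_\beta\cap C_\alpha|\ge(1+\gamma/2)\frac m{k'}-\frac2k\|C'_\alpha,Z_\beta\|.
\end{equation}

Allow the color $\alpha\in\Gamma_1$ on $C_\alpha$, and the color $\beta\in\Gamma_2$ on $Z_\beta\cup S_\beta$. Each vertex now has a list of one or two allowed colors. Every coloring from these lists is proper, because all the sets $C_\alpha$ and $Z_\beta\cup S_\beta$ are independent.

\medskip\noindent\emph{The auxiliary digraph.}
Fix targets $n_\phi\in\{\lfloor m\rfloor,\lceil m\rceil\}$, one for each color $\phi$, with sum $n$. Put $s_\alpha:=|C_\alpha|-n_\alpha$ for $\alpha\in\Gamma_1$, and $t_\beta:=n_\beta-|Z_\beta|$ for $\beta\in\Gamma_2$. Then $s(\Gamma_1)=t(\Gamma_2)$. By Lemma~\ref{lem:nibble}(a), $s_\alpha=(r-z\pm3)m/h$. With \eqref{eq:edges}, this gives
\begin{equation}\label{eq:st}
0\le s_\alpha\le rm/k',\qquad(1-2\theta)m\le t_\beta\le m+1.
\end{equation}

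Call a color \emph{overfull} or \emph{light} if its class is larger or smaller than its target. Choose a coloring from the lists that minimizes the total excess of the overfull classes. If no color is overfull, then the coloring is equitable. So suppose some color is overfull.

Let $H$ be the digraph on $\Gamma_1\cup\Gamma_2$ with an arc $\phi\psi$ whenever some vertex of color $\phi$ also has $\psi$ in its list. Such a vertex is a \emph{witness} for the arc. Let $\Phi$ consist of the overfull colors and all colors reachable from them. Then $\Phi$ is a sink. It has no light color, since otherwise shifting witnesses along a path from an overfull color to a light one would reduce the total excess.

Put $\Lambda:=\Gamma_1\cap\Phi$ and $\Theta:=\Gamma_2\sm\Phi$, and let
\[
a:=|\Lambda|/k',\qquad b:=|\Theta|/r,\qquad X:=\sum_{\alpha\in\Lambda}\sum_{\beta\in\Theta}|S_\beta\cap C_\alpha|.
\]
As $\Phi$ is a sink, each vertex whose color is in $\Phi$ has its whole list in $\Phi$. Therefore
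\[
\sum_{\phi\in\Phi}n_\phi<\sum_{\alpha\in\Lambda}|C_\alpha|+\sum_{\beta\in\Gamma_2\sm\Theta}|Z_\beta|-X,
\]
that is,
\begin{equation}\label{eq:upper}
X<s(\Lambda)-t(\Gamma_2\sm\Theta)=t(\Theta)-s(\Gamma_1\sm\Lambda).
\end{equation}
On the other hand, by \eqref{eq:edges} there are at most $\min\{a,b\}\theta rn$ edges between $\bigcup_{\alpha\in\Lambda}C'_\alpha$ and $\bigcup_{\beta\in\Theta}Z_\beta$. Summing \eqref{eq:cap} gives
\begin{equation}\label{eq:lower}
X\ge rm\bigl((1+\gamma/2)ab-2\theta\min\{a,b\}\bigr).
\end{equation}

\medskip\noindent\emph{Case 1:} $a\ge1-2\theta$. By \eqref{eq:lower} and \eqref{eq:st},
\[
X\ge(1+\gamma/4)brm\ge br(m+1)\ge t(\Theta).
\]
This contradicts \eqref{eq:upper}, as every $s_\alpha$ is nonnegative.

\medskip\noindent\emph{Case 2:} $a<1-2\theta$. By \eqref{eq:upper} and \eqref{eq:st},
\[
0\le X<rm\bigl(a-(1-b)(1-2\theta)\bigr)\le rm\,ab.
\]
In particular $a>(1-b)(1-2\theta)$, so $\max\{a,b\}\ge1/3$. Then $\gamma ab/2\ge2\theta\min\{a,b\}$, and \eqref{eq:lower} gives $X\ge rm\,ab$, a contradiction.

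\medskip
So no color is overfull, and Theorem~\ref{thm:upper} is proved. \qed

\subsection*{Proof of Theorem~\ref{thm:bounded}}

Suppose $\Delta(G)\le D_0$, and let $c$ depend also on $D_0$. Then Lemma~\ref{lem:main} holds whenever $(d+1)x\le1$. To see this, obtain $R_{i+1}$ in its proof by adding all neighbors of $R_i$, and choose $D$ with $(D_0+1)^s(2d+1)/D\le\zeta_1$. Now there are no edges between $R$ and $B$. So $U=B$, and the function $u\equiv1$ satisfies \eqref{eq:u} without any use of \eqref{eq:adm}.

In this section the bound $1/\kappa$ was needed only to apply Lemma~\ref{lem:main}; elsewhere we used only that it is at most $1$. So for large graphs with $\Delta(G)\le D_0$, Theorem~\ref{thm:upper} holds for every $\rho<1$. Apply this for $(1+\varepsilon)d\le k<16d$, and apply Theorem~\ref{thm:KNP} for $k\ge16d$. \qed

\section{Concluding remarks}

1. The construction for Theorem~\ref{thm:lower} mirrors condition \eqref{eq:adm}. A few early vertices can confine the vertices of large degree to $k-d$ colors. These colors are then blocked at many later vertices, and the unblocked vertices may lie in cliques, which can use each color only once.

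\medskip\noindent
2. Our constant $c$ depends on $d$ and is extremely small, because of the iteration in Lemma~\ref{lem:bounded}. So Theorem~\ref{thm:main} does not improve the constant $1/15$ in Theorem~\ref{thm:KNP}. We do not know whether $(\kappa+\varepsilon)d$ colors suffice with $c$ depending only on $\varepsilon$.

\medskip\noindent
3. We have not determined $f(d)$ for any fixed $d\ge2$. Theorem~\ref{thm:lower} shows that the value $d+2$ suggested by forests is too small for every $d\ge5$. It is natural to ask whether $d+2$ colors suffice for large $d$-degenerate graphs of bounded maximum degree.

\medskip\noindent
4. The last step of our proof, like the argument in~\cite{KKX}, works with lists, but Lemma~\ref{lem:nibble} needs every color to be available at every vertex. Is $\kappa$ also the right constant for equitable list coloring?

\end{document}
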